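# Modified wave operators down to the optimal weight for long range Hartree equations with 0 < γ < 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem with infinite initial time for the Hartree equation with potential $|x|^{-\gamma}$, for all $0<\gamma<1$ in dimension $n\ge3$ and for $1/2<\gamma<1$ in dimension 2. The constructions without loss of regularity due to Nakanishi and to Ginibre and Velo require a weight larger than the scaling exponent $1-\gamma/2$. We show that half a power of the weight can be replaced by a non concentration condition on the asymptotic velocities. This gives existence, uniqueness and continuity, for large data and without loss, down to any weight larger than $(1-\gamma)/2$. We prove that this exponent is optimal. For $\gamma>1/2$ we also prove that an additional condition is necessary below $1-\gamma/2$.

MSC: Primary 35P25. Secondary 35B40, 35Q55.

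Key words: Long range scattering, wave operators, Hartree equation, Morrey spaces, local smoothing.

## 1. Introduction

We consider the modified wave operators for the Hartree equation
$$i\partial_tu=-\tfrac12\Delta u+g(u)u,\qquad g(u)=G|u|^2,\qquad G\mu=\kappa|x|^{-\gamma}\star\mu \tag{1.1}$$
in $\mathbb R^{n+1}$, with $n\ge2$, $\kappa\in\mathbb R$ and $0<\gamma<1$. To construct them one must find solutions whose behaviour at infinity is prescribed by an asymptotic state $u_0$ and a divergent phase.

Ginibre and Velo [4] solved that problem for large data, with a loss of regularity between $u_0$ and the solution. Nakanishi [13] removed the loss for $\gamma>1/2$ and $u_0\in FH^\rho=\langle x\rangle^{-\rho}L^2$, $\rho>1-\gamma/2$. This is the subcritical range for the scaling of (1.1). Ginibre and Velo gave a simpler proof in [5], and treated $1/3<\gamma<1/2$, $\rho>2-5\gamma/2$ in [6]. For the initial value problem with small data and $\gamma\le1/2$, see [8]. For short range power nonlinearities, supercritical asymptotic states have been treated by randomization [12, 14]. Here we obtain a deterministic theory below the scaling exponent, in the whole range $0<\gamma<1$, and we find the weight at which it stops.

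We use the parametrization of [5]. Let $U(t)=\exp(it\Delta/2)$ and $\widetilde w(t)=U(-t)w(t)$, and let $F$ be the Fourier transform. The pseudoconformal inverse $w_c$ of $w$ is defined by $\widetilde w(t)=\overline{F\widetilde w_c(1/t)}$. Then (1.1) becomes
$$i\partial_tu_c=-\tfrac12\Delta u_c+t^{\gamma-2}g(u_c)u_c. \tag{1.2}$$
For a real phase $\varphi$ we put
$$u_c=e^{-i\varphi}v,\qquad s=\nabla\varphi,\qquad V_0=\partial_t\varphi-\tfrac12|s|^2,\qquad \mathcal L=s\cdot\nabla+\tfrac12(\nabla\cdot s).$$
The equation (1.2) is equivalent to the pair
$$\mathcal Dv\equiv\big(\partial_t-\tfrac i2\Delta-\mathcal L\big)v=-iWv, \tag{1.3}$$
$$W=t^{\gamma-2}g(v)-V_0. \tag{1.4}$$
We call $W$ the residual potential. The condition $\widetilde v_c(t)\to u_0$ in $FH^\rho$ as $t\to\infty$ means that $v(t)\to v_0=\overline{Fu_0}$ in $H^\rho$ as $t\to0$.

Let $\chi$ be smooth, $0\le\chi\le1$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Let $\omega=(-\Delta)^{1/2}$, $\chi_L=\chi(t^{1/2}\omega)$ and $\chi_S=1-\chi_L$. We allow two choices of phase, both depending only on $|v_0|^2$. For any $\gamma$ we can take the solution on a small interval $(0,T]$, constructed in Lemma 4.2, of
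$$\partial_t\varphi=\tfrac12|s|^2+t^{\gamma-2}\chi_LG\mu_a,\qquad \partial_t\mu_a=\nabla\cdot(s\mu_a),\qquad \varphi(T)=0,\quad\mu_a(0)=|v_0|^2. \tag{1.5}$$
This system is solved approximately, by iteration, in [6]. For $\gamma>1/2$ we can also take the phase of [5],
$$\varphi=-(1-\gamma)^{-1}t^{\gamma-1}\chi_Lg(v_0). \tag{1.6}$$

The asymptotic states are measured in spaces of Besov–Morrey type [11]. With $D_zf=f(\cdot+z)-f$, let
$$\|f;M_d\|^2=\sup_{y,\,R>0}R^{-d}\int_{B(y,R)}|f|^2,\qquad [f]_{\sigma,d}=\sup_{z\ne0}|z|^{-\sigma}\|D_zf;M_d\|.$$
We say that $W$ has *short range* if the norm (2.9) below is finite on some interval $(0,T']$. This is a form of integrability of $W$ in time along classical trajectories.

**Proposition 1.1.** *Let $0<\gamma<1$ if $n\ge3$, and $1/2<\gamma<1$ if $n=2$. Let*
$$0<\sigma<1,\qquad0\le d\le1,\qquad2\sigma+d>2-\gamma,\qquad 0\le\rho<\min\big(1,(n-2+\gamma)/2\big).$$
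*Let $A>0$, and let $\mathcal B$ be the set of $u_0\in FH^\rho$ with $\|u_0\|_2+[Fu_0]_{\sigma,d}\le A$. Then there is $T=1/T_\infty>0$ such that the following holds for either choice of phase.*

*(1) For every $u_0\in\mathcal B$, the equation (1.1) has a unique solution $u\in\mathcal C([T_\infty,\infty),L^2)$ with short range residual potential such that $\widetilde v_c(t)\to u_0$ in $L^2$ as $t\to\infty$.*

*(2) Both $\widetilde u$ and $\widetilde v_c$ belong to $\mathcal C([T_\infty,\infty),FH^\rho)$. One has $\|\widetilde v_c(t);FH^\rho\|\le C\|u_0;FH^\rho\|$, and $\widetilde v_c(t)\to u_0$ in $FH^\rho$.*

*(3) The map $u_0\mapsto\widetilde v_c$ is continuous from $\mathcal B$, with the $FH^\rho$ norm, to $L^\infty([T_\infty,\infty),FH^\rho)$.*

For $d=0$ the condition on $\sigma$ is that of [5, 13]. For $d=1$ it reads $\sigma>(1-\gamma)/2$. It is thus enough that $\omega^\sigma Fu_0\in L^{2n/(n-1)}$, or that $Fu_0$ be compactly supported and Hölder continuous of order $\sigma$. Another example, valid for every $\gamma$, is the characteristic function of a ball, which is not in $H^{1/2}$.

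The solutions of [5] belong to the class in (1), see Remark 4.1. For $n\ge3$ and $\gamma>1/2$, the two results together therefore give the absence of loss for all $0\le\rho<n/2$.

The next result shows that $(1-\gamma)/2$ cannot be reached, however strong the Morrey condition is, and that this condition cannot be omitted.

**Proposition 1.2.** *Let $\kappa\ne0$, and let $n,\gamma$ be as above.*

*(1) For either choice of phase there are Lipschitz functions $v_0^k$, supported in a fixed ball, bounded in $\mathcal C^{(1-\gamma)/2}$ and converging uniformly to some $v_0\in\mathcal C_0^\infty$, and times $t_k\to0$, such that the corresponding solutions satisfy $\liminf\|v^k(t_k)-v(t_k)\|_2>0$. Hence Proposition 1.1 is false for $\sigma\le(1-\gamma)/2$, for every $0\le d\le n$.*

*(2) Let $\gamma>1/2$ and $0<\rho<1-\gamma/2$, and use the phase (1.6). There are $v_0^k\in\mathcal S$ tending to zero in $H^\rho$, and times $t_k\to0$, such that $\|v^k(t_k);H^\rho\|\to\infty$.*

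We do not treat the line $2\sigma+d=2-\gamma$ with $d<1$, the case $n=2$, $\gamma\le1/2$, or the persistence of weights beyond the stated range. Uniqueness is proved only among solutions with short range residual potential.

Below the scaling exponent, parts of the solution may focus at arbitrarily large times, and we cannot estimate $W$ in $L^1_tL^\infty_x$ as in [5]. Instead we propagate a bound on the mass contained in balls of phase space. Two wave packets with a large relative velocity interact only for a short time, and this turns that bound into an estimate of $W$ along trajectories. The gain of one half is the gain in local smoothing.

Several tools are borrowed. We use smooth perturbations in the sense of Kato [9], a two particle flux identity in the spirit of [15], and the $p$-variation spaces of [7, 10]. The use of the local conservation of mass for the low frequencies of $W$ is due to Nakanishi [13].

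Section 2 contains the function spaces and preliminary estimates. Section 3 treats the linear equation (1.3), and Section 4 the nonlinear problem. Continuity is proved in Section 5 and Proposition 1.2 in Section 6. The smoothing estimate is proved in the Appendix.

## 2. Notation and preliminary estimates

We write $\|\cdot\|$ for the $L^2$ norm, and $\vee$, $\wedge$ for maximum and minimum. The letters $K,M,N$ denote powers of 2, and $P_N=\chi(\omega/N)-\chi(2\omega/N)$. The spectrum of a function is the support of its Fourier transform.

Let $k_r=r^{-n}\langle x/r\rangle^{-n-1}$, so that $k_r\star k_{r'}\lesssim k_{r\vee r'}$. We write $\tilde k_r$ for a kernel of this form whose exponent can be taken as large as we wish. Polynomial weights at scales $\gtrsim r$ can be moved through convolution with $\tilde k_r$. If $f$ has spectrum in $|\xi|\lesssim N$, then $|\nabla^jf|^p\lesssim N^{jp}\,\tilde k_{1/N}\star|f|^p$ for $p=1,2$. In particular
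$$\|P_Kf\|_\infty\lesssim K^{(n-d)/2}\|P_Kf;M_d\|. \tag{2.1}$$
For $f\in L^2$ and $0<b<1$, the seminorm $[f]_{b,d}$ is equivalent to $\sup_KK^b\|P_Kf;M_d\|$.

Fix $n<p_1<n/\gamma<p_2<\infty$, so that $G$ maps $L^1$ to $L^{p_1}+L^{p_2}$. All potentials $W$ below belong to $L^\infty_{loc}((0,T],L^{p_1}+L^{p_2})$. We use two standard consequences of the Strichartz inequalities [1].

- The equation (1.2) is globally well posed in $L^2$ for $t>0$. The norm is conserved, and uniqueness holds in $L^\infty_{loc}L^2$.
- The linear Schrödinger equation with a complex potential in $L^\infty_{loc}(L^{p_1}+L^\infty)$ is well posed in $L^2$. Its solution is holomorphic in the potential, and continuous under bounded convergence of the potential for almost every $t$.

**Choice of parameters.** Let $\sigma_0=(1-\gamma)/2$. The assumptions of Proposition 1.1 allow us to fix $a$ with
$$(1-\gamma)\vee(2\gamma-1)\vee2\rho<a<2\wedge(n-2+\gamma).$$
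Then $b_*=(1-\gamma)\wedge(a/2)\wedge(1/2)$ is larger than $\sigma_0$.

By (2.1), the data satisfy $\|P_Kv_0;M_1\|\lesssim AK^{-\sigma'}$ with $\sigma'=\sigma-(1-d)/2>\sigma_0$. We interpolate this with the $L^2$ bound for $K\ge1$, and use the $L^2$ bound and (2.1) for $K\le1$. This allows us to replace $A$ by $CA$ and $(\sigma,d)$ by a pair as close as we wish to $(\sigma_0,1)$, with $d<1$ and $2\sigma+d>2-\gamma$. We therefore assume that
$$0<d<1,\qquad \theta\equiv2\sigma+d\le n-a,\qquad 2\delta\equiv\theta+\gamma-2>0,\qquad2\sigma-\sigma_0<b_*, \tag{2.2}$$
and that $4\sigma<1$ if $\gamma>1/2$. Note that $(d-a)/2<1-\gamma$ and $\delta<\gamma/2$. We fix $q$ with $2<q<2/d$. The letter $d'$ stands for 0 or $d$.

We define
$$|m|_N=\sup_{r>0}(1+Nr)^a\big\|k_r\star|m|\big\|_\infty,\qquad \|m\|_{\mathcal M}=\|m\|_\infty+[m]_{a/2,\,n-a}.$$

**Lemma 2.1.** *Let $0<2b<a$, $f\in L^2$ and $[f]_{b,d'}\le1$. Then for all $y$, $R>0$ and $N>0$,*
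$$\int_{B(y,R)}|f|^2\lesssim R^{d'+2b},\qquad \int_{B(y,R)}|m||f|^2\lesssim|m|_N\,N^{-2b}R^{d'}. \tag{2.3}$$

**Proof.** For the first estimate, sum over $K$, using (2.1) when $KR\le1$. For the second one let $|m|_N=1$. Since $2b<a$, it suffices to show that
$$\int_{B(y,R)}|m||P_Kf|^2\lesssim(1\wedge K/N)^aK^{-2b}R^{d'}.$$
This is clear for $K\ge N$. Let $K\le N$. If $KR\le1$, use (2.1), the bound $\int_{B(y,R)}|m|\lesssim R^n(NR)^{-a}$ and $a\le n-d'$. If $KR\ge1$, cover $B(y,R)$ by balls $B$ of radius $1/K$ with bounded overlap. Then $\int_B|m|\lesssim K^{-n}(K/N)^a$ and $\sum_B\sup_B|P_Kf|^2\lesssim K^{n-2b}R^{d'}$. ∎

**Lemma 2.2.** *(1) $\mathcal M$ is a Banach algebra with a dilation invariant norm. A bi-Lipschitz change of variables alters that norm and $[\cdot]_{b,d'}$ by bounded factors.*

*(2) For $0<2b<a$ and $f\in L^2$,*
$$|z|^{-b}\|(D_zm)f;M_{d'}\|+[mf]_{b,d'}\lesssim\|m\|_{\mathcal M}[f]_{b,d'}.$$

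*(3) $\|m\|_{\mathcal M}\lesssim|m|_N+N^{-1}|\nabla m|_N$.*

**Proof.** In (1) only the change of variables needs an argument. Let $o_\lambda(x)$ be the average of $|f(x')-f(x)|^2$ over $|x'-x|\le\lambda$. Then $|D_zf(x)|^2\lesssim o_{2|z|}(x)+o_{2|z|}(x+z)$. Hence $|D_zf|^2$ can be replaced by $o_{|z|}$ in the definition of the seminorms, and the invariance follows.

Part (2) follows from (2.3), because $\big||D_zm|^2\big|_{1/|z|}\lesssim\|m\|_{\mathcal M}^2$.

If the right side in (3) is 1, the average of $|D_zm|^2$ over a ball of radius $R$ is $\lesssim(1\wedge N|z|)^2(1+NR)^{-a}\le(|z|/R)^a$. ∎

**Admissible phases.** From now on $T\le1$ is a power of 4. A real phase on $(0,T]$ is *admissible* if $s$ and $V_0$ are bounded locally in time, if $s\in L^1((0,T),L^\infty)$, and if
$$\sum_{j\le6}t^{j/2}\|\nabla^jm(t)\|_{\mathcal M}\le(t/T)^\delta\qquad\text{for } m=t\nabla s\ \text{ and }\ m=t^2\nabla^2V_0. \tag{2.4}$$
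Let $X_{t,t'}$ be the flow of $-s$ from time $t'$ to time $t$, and let $X_t=X_{t,0}$. We call the curves $t\mapsto X_t(y)$ *stream lines*. By the Gronwall lemma and Lemma 2.2, the maps $X_{t,t'}$ are uniformly bi-Lipschitz, and
$$\|\nabla X_{t,t'}\|_{\mathcal M}\lesssim1,\qquad\|\nabla^2X_{t,t'}\|_\infty\lesssim t'^{-1/2}\qquad(t'\le t). \tag{2.5}$$
The image of a measure $\mu$ under $X_t$ is denoted by $X_{t*}\mu$.

**Lemma 2.3.** *Let $V_0$ be real and continuous in $t>0$ with values in $W^{1,\infty}$, with $\int_0^Tt\|\nabla V_0\|_\infty dt<\infty$. Assume that $m=t^2\nabla^2V_0$ satisfies (2.4) with an additional small constant factor on the right. Then for any $\xi\in\mathbb R^n$ there is an admissible phase with $\partial_t\varphi=\frac12|\nabla\varphi|^2+V_0$ and $\varphi(T)=-\xi\cdot x$. It satisfies $\|s(t)+\xi\|_\infty\le\int_t^T\|\nabla V_0\|_\infty$.*

**Proof.** Solve $\ddot Y=-\nabla V_0(t,Y)$ with $Y(T)=y$, $\dot Y(T)=\xi$. Then
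$$\nabla Y(t)=1-\int_t^T(t'-t)\,(\nabla^2V_0\circ Y)\,\nabla Y(t')\,dt'.$$
The integral operator has small norm on $L^\infty$, so $Y(t)$ is uniformly bi-Lipschitz. By Lemma 2.2 it then has small norm on $L^\infty_t\mathcal M$.

When the equation is differentiated in $y$, the highest derivative appears under the same operator. By induction on $j\le6$,
$$\|\nabla^{j+1}Y\|_{\mathcal M}\lesssim t^{-j/2},\qquad\|\nabla^{j+1}\dot Y\|_{\mathcal M}\ll(t/T)^\delta t^{-1-j/2}.$$
The method of characteristics gives $\varphi$, with $s\circ Y=-\dot Y$. Lemma 2.2 then yields (2.4). ∎

**Change of units.** Let $\varphi$ be admissible, let $\tau<T$ be a power of 4, and let $\ell=\tau^{1/2}$. To work *in the units of $\tau$* means to replace $(t,x)$ by $(\tau t,\ell x)$, to multiply potentials by $\tau$, and to multiply wave functions by $\ell^{(n-d')/2-b}$, where $(b,d')$ are the exponents in use. This preserves (1.3) and $[\cdot]_{b,d'}$. The interval $[\tau,4\tau]$ becomes $I=[1,4]$. On $I$, the functions $\nabla s$, $\nabla^2V_0$ and six of their derivatives are bounded in $\mathcal M$.

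**Phase space norms.** We call a solution of $\mathcal Dh=0$ *unperturbed*, and denote the unitary propagator of that equation by $U_0(t,t')$. A *trajectory* is a solution $\Gamma=(y(t),\xi(t))$ of $\dot y=\xi$, $\dot\xi=-\nabla V_0(t,y)$. Stream lines are the trajectories with $\xi=-s(t,y)$. With $\pi=-i\nabla-s-\xi(t)$ one has
$$[\mathcal D,x-y]=\pi,\qquad[\mathcal D,\pi]=\nabla V_0(t,y)-\nabla V_0(t,x),\qquad[\mathcal D,\nabla]=\nabla s\cdot\nabla+\tfrac12\nabla(\nabla\cdot s). \tag{2.6}$$
Given $\Gamma$ and a radius $R>0$, let
$$Z_0=1,\qquad Z_j=(x_j-y_j(t))/R,\qquad Z_{n+j}=t\pi_j/R\qquad(1\le j\le n).$$
Let $\Sigma_{\Gamma,R}(t)$ be the Hilbert space with squared norm $\sum\|Z_jh\|^2$, and let $\Sigma'_{\Gamma,R}(t)$ be its dual.

If $h$ is unperturbed, then $n_1=\|(x-y)h\|$ and $n_2=\|\pi h\|$ satisfy $|\dot n_1|\le n_2$ and $|\dot n_2|\lesssim t^{-2}(t/T)^\delta n_1$. For $t'\le t$ this gives
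$$n_1(t')+t'n_2(t')\lesssim n_1(t)+tn_2(t)+\int_{t'}^t(t''/T)^\delta\,n_1(t'')\,\frac{dt''}{t''}.$$
The Gronwall lemma, applied to this inequality and also directly on $[t,4t]$, yields
$$\|h(t');\Sigma_{\Gamma,R}(t')\|\lesssim\|h(t);\Sigma_{\Gamma,R}(t)\|\qquad\text{for } t'\le4t. \tag{2.7}$$

**Short range potentials.** In the units of $\tau$, define
$$\|m\|_{\mathcal K}=\sup_h\big\||m|^{1/2}h;L^q(I,L^2)\big\|^2,\qquad \|f\|_*=\sup_{\|m\|_{\mathcal K}\le1}\big\||m|^{1/2}f;L^q(I,L^2)\big\|,$$
where $h$ runs over the unperturbed solutions with $\|h\|=1$. These norms are monotone in $|m|$ and $|f|$. One has $\|m\|_{\mathcal K}\lesssim\|m\|_\infty$, and $\|f\|_*\lesssim\|f(1)\|+\|\mathcal Df;L^1(I,L^2)\|$ by the Duhamel formula.

By (2.7), a suitable unperturbed solution keeps half of its mass within a bounded distance of any given trajectory. Therefore
$$\int_I(k_r\star|m|)(t,y(t))\,dt\lesssim\big\|k_r\star|m|\big\|_{\mathcal K}\qquad\text{for } r\ge1. \tag{2.8}$$
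For a potential $W$, possibly complex, we put $W_N=P_NW$ and $W_N^*=k_{1/N}\star|W_N|$, and we define
$$\epsilon_N=\sup_{r>0}(1+Nr)^a\big\|k_r\star|W_N|\big\|_{\mathcal K},\qquad \|W\|_T=\sum_{\tau<T}\sum_N(1+N)^{2-2\gamma}\epsilon_N. \tag{2.9}$$
Here $\epsilon_N$ is computed in the units of $\tau$. This norm depends on the phase only through $V_0$. If it is finite, it tends to zero with $T$.

**Spaces of solutions.** Let $V^2$ denote the norm given by the supremum plus the 2-variation on $I$. In the units of $\tau$, let
$$\|f\|_{\mathcal X^0}=\sup_{\Gamma,\,R\ge1}R^{-d'/2}\big\|U_0(1,\cdot)f;V^2(\Sigma'_{\Gamma,R}(1))\big\|,\qquad \|E\|_{\mathcal Y^0}=\Big\|\int_1^tU_0(t,t')E(t')dt'\Big\|_{\mathcal X^0}.$$
For $d'=0$, letting $R\to\infty$ shows that the first norm is that of $V^2(L^2)$. Let $\|f\|_{\mathcal X^1}=\|f\|_{\mathcal X^0}+\|\nabla f\|_{\mathcal X^0}$, and for $0<b<1$ let
$$\|f\|_{\mathcal X^b}=\sup_{K\ge1}K^b\inf_{f=f'+f''}\big(\|f'\|_{\mathcal X^0}+K^{-1}\|f''\|_{\mathcal X^1}\big). \tag{2.10}$$
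The norms $\mathcal Y^1$ and $\mathcal Y^b$ are defined from $\mathcal Y^0$ in the same way.

A *test solution* for $(\Gamma,R)$ is an unperturbed $h$ with $\|h(1);\Sigma_{\Gamma,R}(1)\|\le1$. By (2.6) and (2.7) it satisfies $\|Z_jh\|_*\lesssim1$. Suppose that for every $(\Gamma,R)$ and every test solution,
$$|\langle h,E\rangle|\le p_h(t)\,p(t),\qquad\|p_h;L^2(I)\|\le1,\qquad\|p;L^2(I)\|\le R^{d'/2}, \tag{2.11}$$
with $p$ independent of $h$. Then $\|E\|_{\mathcal Y^0}\lesssim1$, by the Schwarz inequality on each interval of a partition. Using the weight $\langle(x-y(t))/R\rangle$, we get in particular $\|E\|_{\mathcal Y^0}\lesssim\sup_t\|E;M_{d'}\|$.

We shall use the following decomposition ([10]; [7, Section 2]). A continuous Hilbert space valued function of $V^2$ norm 1 is a sum $\sum c_k\phi_k$ with $\sum|c_k|\le C_q$, where each $\phi_k$ is a step function whose values have $\ell^q$ norm at most 1. Consequently an $L^q_t$ estimate for unperturbed solutions extends to all $f$ with $U_0(1,\cdot)f\in V^2$. We refer to this as *transference*.

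**Lemma 2.4.** *Let $\mathcal Dw=E$, where $E$ is supported in $[\tau',4\tau']$ and $w(\tau')=0$. Let $\tau\ge\tau'$ and $\lambda=(\tau'/\tau)^{1/2}$. Then*
$$\|w\|_{\mathcal X^j}\lesssim\lambda^{b-j}\|E\|_{\mathcal Y^j},\qquad j=0,1,$$
*where the left side is computed in the units of $\tau$ and the right side in those of $\tau'$.*

**Proof.** In the original units let $\|f\|_{(t)}=\sup R^{-d'/2}\|f;\Sigma'_{\Gamma,R}(t)\|$, over all $\Gamma$ and $R\ge t^{1/2}$. By (2.7) and duality, $\|U_0(t,t')f\|_{(t)}\lesssim\|f\|_{(t')}$ for $t'\le t$. This gives the case $j=0$.

Multiplication by $m$ has norm $\lesssim\|m\|_\infty+t^{1/2}\|\nabla m\|_\infty$ for $\|\cdot\|_{(t)}$. By (2.4) and (2.6),
$$\|[\mathcal D,\nabla]w\|_{(t)}\lesssim t^{-1}(t/T)^\delta\|\nabla w\|_{(t)}+t^{-3/2}\|w\|_{(t)}.$$
The Duhamel formula for $\nabla w$ and the Gronwall lemma give the case $j=1$. ∎

For a stream line $X(t)$ we write $\zeta_L=\langle(x-X(t))/L\rangle^{-2}$.

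**Lemma 2.5.** *Let the $Z_j$ be associated with $\Gamma$ and a radius $L\ge1$, on $I$.*

*(1) Every $f\in\mathcal X^0$ can be written as $\sum Z_jf_j$ with $\|f_j\|_*\lesssim L^{d'/2}\|f\|_{\mathcal X^0}$.*

*(2) Every $f$ can be written as $\sum Z_jf_j$ with $|f_j|\lesssim\zeta_L^{1/2}(|f|+|\nabla f|)$, where $X$ is the stream line with $X(1)=y(1)$.*

**Proof.** (1) By transference we can assume that $f$ is unperturbed. Write $f(1)=\sum Z_jf_j(1)$ with $\sum\|f_j(1)\|^2=\|f(1);\Sigma'_{\Gamma,L}(1)\|^2$. By (2.6), $[\mathcal D,Z_k]=\sum_jZ_jB_{jk}$ with bounded functions $B_{jk}$. Solve the system $\mathcal Df_j+\sum_kB_{jk}f_k=0$ in $L^2$. Then $\sum Z_jf_j$ is unperturbed, hence equal to $f$, and the $f_j$ satisfy the required bound.

(2) The vector $p=\xi+s(t,y)$ satisfies $\dot p=p\cdot\nabla s$. Hence $|y(t)-X(t)|\lesssim|p(t)|$ on $I$. Moreover
$$pf=-i\nabla f-\pi f-(s(t,x)-s(t,y))f.$$
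With $x'=(x-X(t))/L$, it follows that $x'_kf=\sum Z_jf_j$ with $|f_j|\lesssim|f|+|\nabla f|$. Apply this to the terms of $f=\zeta_Lf+\sum_kx_k'(x_k'\zeta_Lf)$. ∎

The next lemma, proved in the Appendix, is the source of the restriction $d<1$.

**Lemma 2.6.** *Let $d'=d$. Then $\big\|k_r\star|f|^2\big\|_{\mathcal K}\lesssim r^{d-n}\|f\|^2_{\mathcal X^0}$ for all $r>0$.*

## 3. The linearized Cauchy problem for v

In this section we solve (1.3) for a given admissible phase and a given $W$. We assume that
$$d'=0,\quad0<b<a/2,\qquad\text{or}\qquad d'=d,\quad0<b<b_*. \tag{3.1}$$
For wave functions on $I$ we use the inhomogeneous decomposition $f=\sum_{K\ge1}f_K$, with $f_1=\chi(\omega)f$ and $f_K=P_Kf$ for $K\ge2$. We write $\|\cdot\|_I$ for the norm of $L^2(I\times\mathbb R^n)$.

**Lemma 3.1.** $\ \|W_Nf\|_{\mathcal Y^b}\lesssim\epsilon_N(1+N)^{2-2\gamma}\|f\|_{\mathcal X^b}$.

**Proof.** Let $h$ be a test solution for $(\Gamma,R)$, and let $L=R+N$. Decompose $e^{-i\varphi-i\xi\cdot x}h$ into frequencies $\le R$ and dyadic frequencies $M\gtrsim R$. The square of the piece at frequency $M$ is $\lesssim(R/M)^2k_{1/M}\star\sum|Z_jh|^2$. Since $a<2$,
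$$\|(W_N^*)^{1/2}h\|_I\lesssim\epsilon_N^{1/2}\sum_{M\gtrsim R}(R/M)(1+N/M)^{-a/2}\lesssim\epsilon_N^{1/2}(R/L)^{a/2}.$$
Write $f=\sum Z_j^Lf_j$, where the superscript indicates the radius $L$. Since $|W_N|+L^{-1}|\nabla W_N|\lesssim W_N^*$,
$$|\langle h,W_Nf\rangle|\lesssim\int W_N^*\Big(|h|+(R/L)\sum_k|Z_kh|\Big)\sum_j|f_j|.$$
We use (2.11) and $(L/R)^{(d'-a)/2}\le(1+N)^{1-\gamma}$. Choosing a representation of $f$ for each $\Gamma$ and $L\ge1$, we get
$$\|W_Nf\|_{\mathcal Y^0}\lesssim\epsilon_N^{1/2}(1+N)^{1-\gamma}\sup_{\Gamma,L}L^{-d'/2}\sum_j\|(W_N^*)^{1/2}f_j\|_I. \tag{3.2}$$
The same holds with $N^{-1}\nabla W_N$ in place of $W_N$ on the left.

By Lemma 2.5 (1), $W_N$ thus maps $\mathcal X^j$ to $\mathcal Y^j$ with norm $\lesssim\epsilon_N(1+N)^{1-\gamma+j}$ for $j=0,1$. By (2.10) the same is true for $j=b$. This proves the lemma if $d'=d$ or $N\le1$.

Let now $d'=0$, $N>1$ and $\|f\|_{\mathcal X^b}=1$. With the splitting (2.10) at level $K$,
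$$|f_K|^2\lesssim k_{1/K}\star\big(|f'|^2+K^{-2}|f''|^2+K^{-2}|\nabla f''|^2\big). \tag{3.3}$$
By transference,
$$\|(W_N^*)^{1/2}f\|_I\lesssim\epsilon_N^{1/2}\sum_KK^{-b}(1+N/K)^{-a/2}\lesssim\epsilon_N^{1/2}N^{-b}.$$
Hence $W_Nf$ and $N^{-1}(\nabla W_N)f$ have $\mathcal Y^0$ norms $\lesssim\epsilon_NN^{-b}$. This settles the levels $K\le N$ in the $\mathcal Y^b$ norm. For $K>N$, split $W_Nf=W_Nf'+W_Nf''$ and use $\nabla(W_Nf'')=W_N\nabla f''+(\nabla W_N)(f-f')$. ∎

Let $W_L=\chi(\tau^{1/2}\omega)W$ on $[\tau,4\tau)$. We compare $v$ with the solution $v_a$ of $\partial_tv_a=\mathcal Lv_a-iW_Lv_a$, $v_a(0)=f$. It is given by
$$v_a(t,X_t(y))=f(y)\exp\int_0^t\big(\tfrac12\nabla\cdot s-iW_L\big)(t',X_{t'}(y))\,dt'. \tag{3.4}$$

**Proposition 3.1.** *Assume (3.1). There is $\eta>0$ such that if $\|W\|_T\le\eta$, then for every $f\in L^2$ the equation (1.3) has a unique solution $v\in\mathcal C([0,T],L^2)$ with $v(0)=f$. It satisfies $\|v(t)\|\lesssim\|f\|$.*

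*Let in addition $[f]_{b,d'}\le1$, and put $w=v-\chi_Lv_a$. Then $[v_a(t)]_{b,d'}\lesssim1$, and the following holds.*

*(1) If $d'=0$, then $\|w(t)\|\lesssim t^{b/2}$ and $[w(t)]_{b,0}\lesssim1$.*

*(2) If $d'=d$, then in the units of any $\tau<T$, for $r>0$, $L\ge K\ge1$ and any stream line,*
$$\big\|k_r\star|w_K|^2\big\|_{\mathcal K}\lesssim r^{d-n}K^{-2b},\qquad \int_I\!\int\zeta_L|m|\,\big(\tilde k_{1/K}\star|w_K|^2\big)\lesssim\big\|k_{1/K}\star|m|\big\|_{\mathcal K}L^dK^{-2b}. \tag{3.5}$$
*The same estimates hold for $v_K$, with additional factors $(1+r/K)^{2b}$ and $(L/K)^{2b}$ respectively.*

**Proof.** *Step 1: the function $v_a$.* In the units of $\tau$ let
$$m_N(y)=\int_I(k_1\star W_N^*)(t,X_t(y))\,dt.$$
By (2.8) and the bi-Lipschitz property, $|m_N|_N\lesssim\epsilon_N$ for $N\le1$, and $|m_N|_1\lesssim\epsilon_NN^{-a}$ for $N\ge1$.

Let $N\le1$, and let $m$ be the contribution of $W_N$ on $I$, or on a part of $I$, to the exponent in (3.4). Then $|m|+N^{-1}|\nabla m|\lesssim m_N$. By Lemma 2.2 and (2.4), the whole exponent is bounded in $\mathcal M$ and tends to zero with $t$. Therefore $[v_a]_{b,d'}\lesssim1$, $|v_a\circ X_t|\lesssim|f|$, and $\chi_Lv_a\to f$ in $L^2$ as $t\to0$.

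Passing to the variable $y$ and using (2.3) and (2.8), we also obtain, for $L\ge1$,
$$\int_I\!\int\zeta_LW_N^*\,(\tilde k_1\star|v_a|^2)\lesssim\epsilon_NN^{-2b}L^{d'},\qquad \int_I\!\int\zeta_L|m|\,(\tilde k_1\star|v_a|^2)\lesssim\big\|k_1\star|m|\big\|_{\mathcal K}L^{d'+2b}. \tag{3.6}$$

*Step 2: the error.* In the units of $\tau$, $(\mathcal D+iW)\chi_Lv_a=E_0+E_1+E_2$, where
$$E_0=\big(\partial_t\chi_L+[\chi_L,\mathcal L]-\tfrac i2\Delta\chi_L\big)v_a,\qquad E_1=-i\sum_{N\le1}[\chi_L,W_N]v_a,\qquad E_2=i\sum_{N>1}W_N\chi_Lv_a.$$
Here $\partial_t\chi_L$ is the derivative of the multiplier. The functions $\chi_Sv_a$, $(\partial_t\chi_L)v_a$ and $\nabla^j\chi_Lv_a$, $j\ge1$, are bounded in $M_{d'}$. If $\check\chi$ is the kernel of $\chi_L$, then
$$[\chi_L,\mathcal L]\psi=\int\check\chi(z)\Big(D_zs\cdot\nabla\psi(\cdot+z)+\tfrac12D_z(\nabla\cdot s)\,\psi(\cdot+z)\Big)dz.$$
For $\psi=\chi_Sv_a$, an integration by parts bounds this expression and its gradient by $k_1\star|\psi|$. For $\psi=\chi_Lv_a$, we use $|D_zs|\lesssim|z|$ in the first term and Lemma 2.2 (2) in the second one, and likewise for the gradient. Thus $E_0$ and $\nabla E_0$ are bounded in $M_{d'}$, so that $\|E_0\|_{\mathcal Y^1}\lesssim1$.

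For $N\le1$ and $j\le2$ we have $|\nabla^j[\chi_L,W_N]v_a|\lesssim NW_N^*\,(\tilde k_1\star|v_a|)$. Lemma 2.5 (2), (3.6) and (2.11) give
$$\|E_1\|_{\mathcal Y^1}\lesssim\sum_{N\le1}N^{1-b}\epsilon_N\lesssim1.$$
For $N>1$, Lemma 2.5 (2), (3.6) and (3.2) give $\|W_N\chi_Lv_a\|_{\mathcal Y^j}\lesssim\epsilon_NN^{1-\gamma+j-b}$ for $j=0,1$. Hence $\|E_2\|_{\mathcal Y^b}\lesssim\sum_{N>1}\epsilon_NN^{1-\gamma}$.

*Step 3: the a priori estimate.* Let $t_0<T$ be a power of 4, and let $v$ be the solution on $[t_0,T]$ with $w(t_0)=0$. We first drop the very high frequencies of $W$ on $[t_0,T]$. This does not change $v_a$. Then $w\in L^\infty H^1$, so that
$$\mathcal A=\sup_{t_0\le\tau<T}\|w\|_{\mathcal X^b}<\infty.$$
Fix $\tau$ and a level $K$ in (2.10). Apply Lemma 2.4 to the parts of $\mathcal Dw=-iWw-E_0-E_1-E_2$ in the intervals $[\tau',4\tau']$, $\tau'\le\tau$.

The term $E_0+E_1$ contributes at most $C\big((K\lambda)^b\wedge(K\lambda)^{b-1}\big)$, which is summable over $\tau'$. The other terms contribute at most a constant times their $\mathcal Y^b$ norms. To see this, split them at the level $K\lambda$ if $K\lambda\ge1$, and use their $\mathcal Y^0$ norms otherwise. By Lemma 3.1, $\mathcal A\lesssim1+\eta\mathcal A$. Thus $\mathcal A\lesssim1$ for small $\eta$.

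*Step 4: consequences.* Part (1) follows directly from $\mathcal A\lesssim1$. The first estimate in (3.5) follows from (3.3) and Lemma 2.6.

For the second one, note that $w_K$ is a finite sum of terms $Q\psi$, where $Q$ is convolution with a Schwartz kernel at scale $1/K$ and $\|\psi\|_{\mathcal X^0}\lesssim K^{-b}$. Write $\psi=\sum Z_j\psi_j$ by Lemma 2.5 (1), with $\Gamma$ the given stream line. Then $\pi=-i\nabla-(s(t,x)-s(t,X(t)))$. Since $K\le L$,
$$|Q\psi|^2\lesssim\zeta_L^{-1}\,\tilde k_{1/K}\star\sum|\psi_j|^2,$$
and the estimate follows. The function $\chi_Lv_a$ contributes to $v_K$ only for $K\le2$. It is estimated by (2.3) and (3.6).

*Step 5: limits.* For $d'=0$, the proof of Lemma 3.1 gives $\|Wv\|_{\mathcal Y^0}\lesssim\eta_\tau\|v\|_{\mathcal X^0}$, where $\eta_\tau$ is the inner sum in (2.9). Hence any solution satisfies $\|v(t)\|\le(1+C\eta_\tau)\|v(\tau)\|$ on $[\tau,4\tau]$, and
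$$\|v(t)\|\lesssim\|v(t_0)\|\qquad\text{for } t\ge t_0. \tag{3.7}$$
When the truncation of $W$ is removed, the solutions converge in $\mathcal C([t_0,T],L^2)$. The estimates (1), (2) and (3.7) persist by the Fatou lemma.

For $f\in H^1$, part (1) and (3.7) show that the solutions converge as $t_0\to0$ to a solution with $v(0)=f$. By (3.7) and density this holds for all $f\in L^2$, and the estimates again pass to the limit. Uniqueness follows from (3.7). ∎

**Remark 3.1.** By (3.7), $v(t)$ is also the bounded limit of the solutions with $v(t_0)=f$. It is therefore holomorphic in $W$ along complex lines inside the ball $\|W\|_T<\eta$. Only finitely many exponents $b$ occur below, and we take the smallest of the corresponding values of $\eta$.

## 4. The nonlinear Cauchy problem at time zero

We first note a criterion for a density $\nu$ to generate a short range potential. In the units of $\tau$ we multiply densities by $\ell^{n-\theta}$. The potential $t^{\gamma-2}G\nu$ then becomes $\tau^\delta t^{\gamma-2}G\nu$. Suppose that for all $\tau<T$,
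$$\big\|k_r\star|P_N\nu|\big\|_{\mathcal K}\lesssim r^{\theta-n}(1\wedge N)^{4\sigma}\qquad\text{for } r\ge1/N. \tag{4.1}$$
Since $|GP_N\nu|\lesssim N^{\gamma-n}k_{1/N}\star|P_N\nu|$ and $a\le n-\theta$, we get $\epsilon_N\lesssim\tau^\delta N^{\gamma-\theta}(1\wedge N)^{4\sigma}$. By (2.2), $2-2\gamma<\theta-\gamma<4\sigma$. Hence (4.1) implies $\|t^{\gamma-2}G\nu\|_T\lesssim T^\delta$.

**Lemma 4.1.** *Let $\varphi$ be admissible and $\|W\|_T\le\eta$. Let $0<b_1,b_2<b_*$ with $b_1+b_2=2\sigma$. Let $v_1,v_2$ solve (1.3) with potentials $\overline W,W$ and data $f_1,f_2\in L^2$. Then*
$$\big\|t^{\gamma-2}G\big(\overline v_1v_2-X_{t*}(\overline f_1f_2)\big)\big\|_T\lesssim T^\delta[f_1]_{b_1,d}[f_2]_{b_2,d}.$$

**Proof.** We normalize both seminorms to 1 and prove (4.1).

*High frequencies.* Sum the first estimate in (3.5) for $v_{jK}$ over $K$. When $Kr\le1$, use $k_r\star|v_{jK}|^2\lesssim k_{1/K}\star|v_{jK}|^2$. This gives $\|k_r\star|v_j|^2\|_{\mathcal K}\lesssim r^{d+2b_j-n}$ for all $r>0$. With the Schwarz inequality and (2.3), this proves (4.1) for $N\ge2^{-10}$.

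*Reduction for low frequencies.* Let $R=1/N>2^{10}$ and $r\ge R$. Put $S=\chi(t\omega/R)$ and $g_j=Sv_j$. The definition of $S$ is independent of the units.

In $P_N(\overline v_1v_2-\overline g_1g_2)$ both factors have frequencies $\gtrsim R$. By (3.5), this term contributes at most $Cr^{d-n}R^{-2\sigma}\le Cr^{\theta-n}R^{-4\sigma}$ to (4.1).

We estimate the remaining term at each time $t_*\in I$. By duality and a partition of unity at scale $r$, it suffices to show that
$$\Big|\int\phi_*\big(\overline g_1g_2(t_*)-X_{t_**}(\overline f_1f_2)\big)\Big|\lesssim r^\theta R^{-4\sigma} \tag{4.2}$$
whenever $\phi_*$ is supported in a ball of radius $r$ and $|\nabla^j\phi_*|\le R^{-j}$ for $j\le2$.

Let $\phi(t)=\phi_*\circ X_{t_*,t}$ for $0\le t\le t_*$. It solves $\partial_t\phi=s\cdot\nabla\phi$ and is supported within a distance $Cr$ of a stream line. The left side of (4.2) is the absolute value of the increment of $\int\phi\,\overline g_1g_2$ between 0 and $t_*$. We have
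$$\frac d{dt}\int\phi\,\overline g_1g_2=-\frac i2\int\nabla\phi\cdot(\overline g_1\nabla g_2-g_2\nabla\overline g_1)+\int\phi\,(\overline g_1H_2+\overline H_1g_2), \tag{4.3}$$
where $H_2=(\partial_tS+[S,\mathcal L]-i[S,W])v_2$, and $H_1$ is defined in the same way with $\overline W$ and $v_1$.

We shall show that the right side of (4.3) has $L^1$ norm $\lesssim r^\theta R^{-4\sigma}$ on each $[\tau',4\tau']\cap(0,t_*]$, where everything, including $r$ and $R$, is expressed in the units of $\tau'$. Returning to the units of $\tau$ produces a factor $(\tau'/\tau)^{2\sigma}$, so that (4.2) follows by summation. By symmetry it suffices to treat the terms with $\nabla g_2$ and with $H_2$.

*The current.* Let $\psi_1=R(\nabla\overline\phi)g_1$ and $\psi_2=\chi_rg_2$, where $\chi_r$ is a cut off at scale $r$ equal to 1 near the support of $\phi$. We claim that
$$\|D_z\psi_j\|_I\lesssim|z|^{b_j}r^{d/2}(r/R)^{b_j},\qquad\|\nabla\psi_2\|_I\lesssim R^{1-b_2}r^{d/2}. \tag{4.4}$$
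Write $g_j=\chi_Lv_{ja}+Sw_j$. The function $R\nabla\phi$ is the product of $\nabla X_{t_*,t}$ and a bounded function with Lipschitz constant $C/R$.

By (2.5) and Lemma 2.2, $[(\nabla X_{t_*,t})\chi_Lv_{1a}]_{b_1,d}\lesssim1$. By (2.3), the part $\chi_Lv_{ja}$ therefore contributes at most
$$C|z|^{b_j}r^{d/2}+C(1\wedge|z|/R)\,r^{d/2+b_j}$$
to $\|D_z\psi_j\|_I$. By (2.5), $R\nabla\phi$ is also bounded in $W^{1,\infty}$. By (3.5) with $m=1$, the part $Sw_j$ thus contributes at most $C\sum_{1\le K\lesssim R}(1\wedge K|z|)K^{-b_j}r^{d/2}$. This proves the first estimate in (4.4). The second one follows from the same splitting.

Since $2\sigma<1$, a dyadic decomposition gives
$$R^{-1}\int_I|\langle\psi_1,\nabla\psi_2\rangle|\lesssim R^{-1}r^d(r/R)^{2\sigma}\sum_KK^{-b_1}(K\wedge R)^{1-b_2}\lesssim r^\theta R^{-4\sigma}.$$

*The commutators.* Decompose $v_1$, $v_2$ and $W$ into frequencies $K\lesssim R$, $K'$ and $M$. In the term $SW_M$ of the commutator, move $S$ to the other factor. By the Schwarz inequality and (3.5), each of the two terms of $[S,W_M]$ contributes at most $C\epsilon_MY_1(K)Y_2(K')$, where
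$$Y_j(K)=(1+M/K)^{-a/2}(r\vee K)^{d/2+b_j}K^{-2b_j}.$$
An operator with kernel bounded by $\tilde k_{1/R}$ contributes at most $CY_1Y_2$, computed with $M=0$.

Consider first $\partial_tS$ and the parts of $s$ and $W$ with $M\le R/100$. The corresponding part of $[S,\mathcal L]$ has kernel $O(\tilde k_{1/R})$, and so has $\partial_tS$. All these terms involve only $K'\sim R$, and have spectrum in $|\xi|\ge R/5$. Split $\phi=\phi'+\phi''$, where $\phi'$ has spectrum in $|\xi|\le R/100$, $|\phi'|\lesssim\zeta_r$ and $|\phi''|\lesssim R^{-2}\zeta_r$.

With $\phi'$, only $K\sim R$ occurs, and $Y_1Y_2\lesssim r^\theta R^{-4\sigma}$. With $\phi''$, the sum over $K$ is $\lesssim R^{-2}r^\theta\le r^\theta R^{-4\sigma}$. We can sum over $M$ because $\sum\epsilon_M\le\eta$.

Let now $M>R/100$, so that $K'\lesssim M$. Since $b_j<a/2$ and $r\ge R$,
$$\sum_{K\lesssim R}Y_1\lesssim r^{d/2+b_1}R^{-b_1}(R/M)^{a/2},\qquad\sum_{K'\lesssim M}Y_2\lesssim r^{d/2+b_2}R^{-b_2}(M/R)^{d/2}.$$
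Both $2\sigma$ and $(d-a)/2$ are less than $2-2\gamma$. The product of the two sums is therefore $\lesssim r^\theta R^{-4\sigma}M^{2-2\gamma}$, which is summable against $\epsilon_M$.

The part $P_Ms$ of $s$ is treated in the same way. We lose a factor $M$ from the derivative and a factor at most $M^a$ from putting $M=0$ in $Y_1Y_2$. This is compensated by $\|P_Ms\|_\infty\lesssim M^{-7}$. ∎

**Lemma 4.2.** *Let $\|v_0\|+[v_0]_{\sigma,d}\le A$, and let $T$ be small in terms of $A$. Then (1.5) has a solution with the following properties, and so does (1.6) if $\gamma>1/2$.*

*The phase is admissible, $V_0$ satisfies the assumptions of Lemma 2.3, and $\|s\|_\infty\le C(A)t^{\delta-1}$. The potential $W_0=t^{\gamma-2}GX_{t*}|v_0|^2-V_0$ satisfies $\|W_0\|_{T'}\le C(A)T'^\delta$ for $T'\le T$. If $v_0$ converges in $L^2$ under the bound $A$, then $\varphi$ and $V_0$ converge in $L^\infty$, locally uniformly in $t>0$.*

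**Proof.** Constants may depend on $A$.

*The phase (1.5).* Consider the convex set of continuous families $X_t$ such that $X_t-\mathrm{id}$ is bounded and has Lipschitz constant at most $1/2$. For such a family let $\mu_a=X_{t*}|v_0|^2$ and $V_0=t^{\gamma-2}\chi_LG\mu_a$. By (2.3), $\mu_a(B(y,r))\lesssim r^\theta$.

The kernel of $\nabla^j\chi_LG$ is $O((t^{1/2}+|x|)^{-\gamma-j})$, and for $j=1,2$,
$$t^{\gamma-2}\,(t^{1/2}+|x|)^{-\gamma-j}\star\mu_a\lesssim t^{\delta-2}.$$
Hence the map
$$X_t(y)\longmapsto y+\int_0^T(t\wedge t')\,\nabla V_0(t',X_{t'}(y))\,dt'$$
preserves our set for small $T$. Differentiating along a segment shows that it has Lipschitz constant $\lesssim T^\delta$ in the uniform norm.

Its fixed point satisfies $\ddot X=-\nabla V_0(t,X)$ and $\dot X_T=0$. It is therefore the flow associated with the phase of Lemma 2.3 for $\xi=0$, and that phase solves (1.5). Lemma 2.3 does apply. Indeed $|P_NG\mu_a|_N\lesssim N^{\gamma-\theta}$, so that Lemma 2.2 (3) gives $\|\nabla^{2+j}V_0\|_{\mathcal M}\lesssim t^{\delta-2-j/2}$.

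Here $W_0=t^{\gamma-2}G\chi_S\mu_a$, and $\chi_S\mu_a$ satisfies (4.1). By dominated convergence the contraction depends continuously on $v_0$. Hence so do $X$ and $V_0$. The difference of two phases at time $t$ is bounded by the $L^1([t,T],L^\infty)$ norm of the difference of the potentials $V_0$.

*The phase (1.6).* In the units of $\tau$, only frequencies $N\le4$ occur, and
$$|P_Ns|_N+|P_N\partial_ts|_N\lesssim\tau^\delta N^{1+\gamma-\theta}.$$
The exponent is positive, since $\theta-\gamma<4\sigma<1$. By Lemma 2.2, $s$, $\partial_ts$ and their space derivatives are $O(\tau^\delta)$ in $\mathcal M$. This gives the stated bounds on $s$ and $V_0$. Next,
$$W_0=t^{\gamma-2}G\big(X_{t*}|v_0|^2-|v_0|^2\big)-(1-\gamma)^{-1}\partial_t(t^{\gamma-1}\chi_S)g(v_0)+\tfrac12|s|^2.$$
In these units $|X_t-\mathrm{id}|\lesssim1$. The first density therefore satisfies (4.1), even with $1\wedge N$ in place of $(1\wedge N)^{4\sigma}$. The second term involves only $N\gtrsim1$ and is also covered by (4.1). In $P_N|s|^2$ one factor has frequency $\gtrsim N$, so that
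$$\big|P_N|s|^2\big|_N\lesssim\tau^{2\delta}\sum_{N\lesssim M\le4}M^{1+\gamma-\theta}(N/M)^a.$$
This is summable over $N\lesssim1$. The continuity statement is clear from (1.6). ∎

**Proposition 4.1.** *Let $v_0$ and $\varphi$ be as in Lemma 4.2, with $T$ small in terms of $A$. Then (1.3), (1.4) has a solution $v\in\mathcal C([0,T],L^2)$ with $v(0)=v_0$ and $\|W\|_{T'}\le C(A)T'^\delta$ for $T'\le T$. It is the only solution with $v(0)=v_0$ for which $W$ has short range. If $v_0\in H^\rho$, then $v\in\mathcal C([0,T],H^\rho)$ and $\|v(t);H^\rho\|\lesssim\|v_0;H^\rho\|$.*

**Proof.** Let $v[W]$ be the solution of (1.3) with data $v_0$. For complex $W$ with $\|W\|_T<\eta$, define
$$\mathcal TW=t^{\gamma-2}G\big(\overline{v[\overline W]}\,v[W]\big)-V_0.$$
By Lemmas 4.1 and 4.2, $\|\mathcal TW\|_T\le C(A)T^\delta\le\eta/5$.

By Remark 3.1, $P_N\mathcal TW(t,x)$ is holomorphic along complex lines. As in [3], this replaces difference estimates. Let $W,W'$ have norms at most $\eta/5$. Apply the Cauchy formula in the direction $W-W'$, on discs of radius $4\eta/(5\|W-W'\|_T)$ centered on the segment joining them. This gives
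$$\|\mathcal TW-\mathcal TW'\|_T\le\tfrac14\|W-W'\|_T,\qquad\sup_t\|v[W]-v[W']\|\lesssim\|v_0\|\,\|W-W'\|_T. \tag{4.5}$$
The iterates $W^k=\mathcal T^k0$ are real, and $v[W^k]$ converges in $\mathcal C([0,T],L^2)$. The limit solves (1.3), (1.4). The bounds on $W$ follow from the Fatou lemma.

The residual potentials of two solutions in the stated class are fixed points of $\mathcal T$. On a shorter interval their norms are at most $\eta/5$, so they coincide there by (4.5). Uniqueness in $L^2$ for (1.2) then shows that the solutions coincide everywhere.

Finally fix $W$, and take $\rho<b<a/2$. By Proposition 3.1 the linear maps $f\mapsto v(t)$ are uniformly bounded on $L^2$ and on $B^b_{2,\infty}$. By real interpolation they are uniformly bounded on $H^\rho$. Continuity in time in $H^\rho$ holds for $f\in B^b_{2,\infty}$ by interpolation, and for all $f\in H^\rho$ by density. ∎

Since $\varphi$ is Lipschitz in $x$ and $\rho<1$, we also have $u_c\in\mathcal C((0,T],H^\rho)$. This proves parts (1) and (2) of Proposition 1.1.

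**Remark 4.1.** Lowering $a$ or $q$ weakens the norm (2.9), so the solution does not depend on these choices. Let $\gamma>1/2$, and let $v$ be a solution from [5]. Take $\rho=0$, $a\le1$, and $\theta$ so close to $2-\gamma$ that $v\in L^\infty H^{\theta/2}$. Lemmas 2.3 and 2.7 of [5] give, in the original units,
$$\|P_N(|v|^2-|v_0|^2)\|\lesssim N^{n/2-\theta}(1\wedge Nt^{1/2}).$$
Since $a\le n/2$, we have $|P_Nm|_N\lesssim N^{n/2}\|P_Nm\|$. Together with the estimates in the proof of Lemma 4.2, this shows that $W$ has short range. Thus $v$ is the solution of Proposition 4.1.

## 5. Continuity with respect to initial data

**Proposition 5.1.** *Let $v_0^k\to v_0$ in $H^\rho$, with $\|v_0^k\|+[v_0^k]_{\sigma,d}\le A$. Then the solutions of Proposition 4.1 satisfy $v^k\to v$ in $L^\infty([0,T],H^\rho)$.*

**Proof.** Let $f\in\mathcal S$ be within $\varepsilon$ of $v_0$ in $H^\rho$. For large $k$, $v^k$ is within $C\varepsilon$ in $L^\infty H^\rho$ of the solution with data $f$ of the linear equation satisfied by $v^k$. These linear solutions are bounded in $B^b_{2,\infty}$ for some $b>\rho$. By Proposition 3.1 (1), (3.4) and the uniform bounds on $s^k$ and $W^k$, they tend to $f$ as $t\to0$, uniformly in $k$. Therefore
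$$\lim_{t\to0}\sup_k\|v^k(t)-v_0^k\|=0,\qquad\lim_{N\to\infty}\sup_{k,t}\|(1-\chi(\omega/N))v^k(t);H^\rho\|=0. \tag{5.1}$$

The phases converge, by Lemma 4.2. Hence $u_c^k(t)$ is precompact in $L^2_{loc}$ for each $t>0$. By (1.2) it is also equicontinuous in $H^{-2}$, locally in $t>0$. A subsequence thus converges for every $t>0$, weakly in $L^2$ and strongly in $L^2_{loc}$.

The kernel of $G$ vanishes at infinity, so $g(u_c^k)$ converges in $L^{p_1}_{loc}$ and the limit solves (1.2). By (5.1), its amplitude tends to $v_0$ as $t\to0$. The unperturbed solutions converge along with $V_0^k$, so the Fatou lemma shows that its residual potential has short range. The limit is therefore $e^{-i\varphi}v$, and the whole sequence converges.

Since $\|v^k(t)\|=\|v_0^k\|\to\|v(t)\|$, the convergence is strong in $L^2$. It is locally uniform in $t>0$ by the well posedness of (1.2). By (5.1) it is uniform on $[0,T]$ and holds in $H^\rho$. ∎

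This completes the proof of Proposition 1.1.

## 6. Optimality of the assumptions

**Proof of Proposition 1.2 (1).** We add to a fixed state a small packet which leaves its initial position at a time of order $1/K$. The phase $\varphi$ depends only on $|v_0|^2$ and does not account for that motion.

Let $f_1,f_2\in\mathcal C_0^\infty$ be nonzero, with supports in $x_1<0$ and $x_1>0$ respectively. Let $K$ be a large power of 4, let $T_K=1/K$, and let $\varepsilon=cK^{-\sigma_0}$ with $c$ small and fixed. Let $\varphi$ be the phase associated with the density $|f_1|^2+\varepsilon^2|f_2|^2$. It exists on an interval $(0,T]$ independent of $K$. The densities involved are bounded and have bounded support, so that $|s|\lesssim t^{\gamma-1}$ and $|\nabla V_0|\lesssim t^{\gamma-2}$.

Let $\varphi'$ be the phase given by Lemma 2.3 on $(0,T_K]$, with the same $V_0$ and with $\xi=Ke_1$. Let $s'$ and $X'$ be its gradient and its flow. The difference $\varphi'-\varphi$ is constant along the flow of $-(s+s')/2$. Hence $|s'-s|\lesssim K$, and $\varphi'-\varphi$ converges uniformly as $t\to0$ to a function $\psi$ with Lipschitz constant $\lesssim K$. Moreover
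$$|X_t'-X_t|\lesssim Kt,\qquad X_t(y)=y+O(t^\gamma),\qquad X'_t(y)=y+Kte_1+O(t^\gamma). \tag{6.1}$$

We take $v_0^K=f_1+\varepsilon e^{-i\psi}f_2$. Its phase is $\varphi$. It is bounded in $\mathcal C^{\sigma_0}$ and tends uniformly to $f_1$.

For given $W$ on $(0,T_K]$, write $v[W]=v_1+v_2$ according to the two terms of $v_0^K$. Then $e^{i(\varphi'-\varphi)}v_2$ solves (1.3) for the phase $\varphi'$, with the same $W$ and with data $\varepsilon f_2$. The norm (2.9) is the same for both phases. We apply Lemma 4.1 three times.

- For the density of $v_1$, we use $\varphi$ and $b_1=b_2=\sigma$.
- For the density of $v_2$, we use $\varphi'$ and $b_1=b_2=\sigma$.
- For the cross terms, we use $\varphi$, with exponent $2\sigma-\sigma_0$ for $v_1$ and $\sigma_0$ for $v_2$. The product of the data vanishes.

Together with Lemma 4.2, this gives
$$\|\mathcal TW-W_*\|_{T_K}\lesssim K^{-\delta},\qquad W_*=\varepsilon^2t^{\gamma-2}G\big(X'_{t*}|f_2|^2-X_{t*}|f_2|^2\big).$$
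By (6.1), in the original units,
$$|P_NW_*(t)|_N\lesssim\varepsilon^2t^{\gamma-2}N^\gamma(1+N)^{-\theta}(1\wedge NKt).$$
Since $\theta>2-\gamma$, it follows that
$$\|W_*\|_{T_K}\lesssim\varepsilon^2\sum_NN^\gamma(1+N)^{-\theta}\sum_{\tau<1/K}(\tau^{\gamma-1}+N^{2-2\gamma})(1\wedge NK\tau)\lesssim\varepsilon^2K^{1-\gamma}=c^2.$$
For small $c$ and large $K$, the proof of Proposition 4.1 thus applies on $(0,T_K]$. The solution $v^K$ satisfies $\|W-W_*\|_{T_K}\lesssim K^{-\delta}$, and it extends to $(0,T]$ by the $L^2$ theory.

Now $\|v_2\|\lesssim\varepsilon$, and $\|v_1(T_K)-v_{1a}(T_K)\|\to0$ by Proposition 3.1. The contributions of $\nabla\cdot s$ and of $W-W_*$ to the exponent in (3.4) tend to zero uniformly. In the contribution of $W_*$, change $t$ into $t/K$. By (6.1) the integrand is then $O(t^{\gamma-1})$, and dominated convergence gives
$$v^K(T_K)\to e^{-ic^2\Theta}f_1\ \text{ in } L^2,\qquad\Theta(y)=\int_0^1t^{\gamma-2}\big(g(f_2)(y-te_1)-g(f_2)(y)\big)dt.$$
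The function $\Theta$ is bounded, and it does not vanish in $y_1<0$. For small $c$ the limit therefore differs from $f_1$. On the other hand, the solution with data $f_1$ tends to $f_1$ at the times $T_K$. ∎

**Proof of Proposition 1.2 (2).** We combine a small dispersion limit with scaling, as in [2]. Let $f$ be a positive Gaussian, and let
$$\Xi=\frac{|\nabla g(f)|^2}{2(1-\gamma)^2}-\frac{G\,\nabla\cdot(f^2\nabla g(f))}{\gamma(1-\gamma)}.$$
Fix $\Lambda>0$. Let $v_0=\alpha f$, and define $T$ by $\alpha^4T^{2\gamma-1}=(2\gamma-1)\Lambda$. We claim that
$$\alpha^{-1}v(T)\to e^{-i\Lambda\Xi}f\quad\text{in } L^2\text{ as }\alpha\to\infty. \tag{6.2}$$

Fix $(1+\gamma)/2<\rho_1<1$, and let $\lambda_1=\rho_1-1+\gamma/2$. Then $\lambda_1>\gamma-1/2$, so that $\alpha^2T^{\lambda_1}\to0$ and $\alpha^2T^\gamma\to0$. By Remark 4.1, $v$ is the $H^{\rho_1}$ solution of [5]. It stays in $H^{\rho_1}$ as long as that norm is bounded.

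Suppose that $\|v;H^{\rho_1}\|\le B\alpha$ on an initial part of $[0,T]$, where $B$ is fixed. Lemmas 2.3 and 2.7 of [5] give $\|\omega^{2\rho_1-n/2}|v|^2\|\le C_B\alpha^2$ and
$$\nu\equiv|v|^2-|v_0|^2=\nu_1+\nu_2,\qquad\nu_2=\nabla\cdot\int_0^ts|v|^2,$$
$$\|\omega^{2\rho_1-2-n/2}\nu_1\|\le C_B\alpha^2t,\qquad\|\omega^{2\rho_1-1-n/2}\nu_2\|\le C_B\alpha^4t^\gamma.$$
Separating high and low frequencies, we get $\|\omega^{\beta-n/2}\nu\|=o(\alpha^2)$ for $\beta$ near $1+\gamma$.

Let $\|m\|_\sharp=\sum_NN^{n/2}\|P_Nm\|$. This norm dominates those of $L^\infty$ and $\dot H^{n/2}$. It therefore controls multiplication on $\dot H^{\beta-n/2}$, by [5, (2.3)]. We have
$$W=\tfrac12|s|^2+t^{\gamma-2}\chi_LG\nu_2+\Big\{t^{\gamma-2}\big(\chi_LG\nu_1+\chi_Sg(v)\big)+(1-\gamma)^{-1}t^{\gamma-1}(\partial_t\chi_L)g(v_0)\Big\}.$$
By the estimates above, the term in braces has norm $\|\cdot\|_\sharp\le C_B\alpha^2t^{\lambda_1-1}$. Replacing $|v|^2$ by $|v_0|^2$ in $\nu_2$ changes $W$ by $o(\alpha^4)t^{2\gamma-2}$ in that norm. Since $f$ is smooth, so does replacing $\chi_L$ by 1 in the first two terms. Therefore
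$$\int\|W-\alpha^4t^{2\gamma-2}\Xi\|_\sharp\,dt=o(1),\qquad\int\big(\|s\|_\sharp+\|\nabla s\|_\sharp\big)dt=o(1). \tag{6.3}$$

The energy estimate [5, (3.7)] implies
$$\big|\partial_t\|\omega^{\rho_1}v\|^2\big|\le C\big(\|\nabla s\|_\sharp+\|W\|_\sharp\big)\|\omega^{\rho_1}v\|^2.$$
It gives $\|v;H^{\rho_1}\|\le C\alpha\exp(C\Lambda+o(1))$, with $C$ independent of $B$. Choose $B$ large, and then $\alpha$ large. By continuity the assumed bound holds on all of $[0,T]$.

By (6.3), the function $\alpha\exp(-i\Lambda(t/T)^{2\gamma-1}\Xi)f$ solves (1.3) up to an error $o(\alpha)$ in $L^1([0,T],L^2)$. Since $W$ is real, this proves (6.2).

The function $\Xi$ tends to zero at infinity, and an integration by parts gives $\int\Xi f^2>0$. Hence $\Xi$ is not constant. As $\Lambda\to\infty$, the function $e^{-i\Lambda\Xi}f$ tends weakly to zero on the open set where $\nabla\Xi\ne0$, while its modulus is fixed. By the Rellich theorem, $\|\omega^\rho(e^{-i\Lambda\Xi}f)\|\to\infty$. By (6.2), the ratio $\|\omega^\rho v(T)\|/\|\omega^\rho v_0\|$ can be made larger than $k^2$ for any $k$.

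Finally, the equations (1.3), (1.4), (1.6) are invariant under $v\mapsto\ell^{(2-\gamma-n)/2}v(t/\ell^2,x/\ell)$. This multiplies $\dot H^\rho$ norms by $\ell^{1-\gamma/2-\rho}$ and $L^2$ norms by $\ell^{1-\gamma/2}$. Choose $\ell$ so small that the data have $\dot H^\rho$ norm $1/k$. At time $\ell^2T$ the solution then has $\dot H^\rho$ norm at least $k$. ∎

## Appendix. Proof of Lemma 2.6

We multiply all functions by $e^{-i\varphi}$. Unperturbed solutions then solve the Schrödinger equation with potential $V_0$, and $\pi$ becomes $-i\nabla-\xi$.

On $\mathbb R^{2n}$ let $x=x_1-x_2$ and $\nabla_x=(\nabla_1-\nabla_2)/2$, and let $1_r$ be the characteristic function of $|x|\le r$. Since $k_r\lesssim r^{-n}\sum_{j\ge0}2^{-j(n+1)}1_{2^jr}$, it suffices to show that
$$\|1_r(f\otimes h);L^q(I,L^2)\|\lesssim r^{d/2} \tag{A.1}$$
when $\|f\|_{\mathcal X^0}=1$ and $h$ is unperturbed with $\|h\|=1$.

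For $L\ge1$, let $\Sigma_L$ have the squared norm $\|\Phi\|^2+L^{-2}\|x\Phi\|^2+L^{-2}\|\nabla_x\Phi\|^2$. The two particle potential $V=V_0(x_1)+V_0(x_2)$ satisfies $|\nabla_xV|\lesssim|x|$. As in (2.7), its propagator is bounded on $\Sigma_L$ and on $\Sigma'_L$ over $I$.

**Step 1: tensor products.** For $\Gamma=(y,\xi)$ let $e_\Gamma(x_2)=e^{i\xi\cdot x_2}e_0(x_2-y)$, where $e_0$ is a Gaussian normalized so that $\int|\langle e_\Gamma,h\rangle|^2d\Gamma=\|h\|^2$. Let $\Phi_\Gamma(x_1)=\int\overline{e_\Gamma}(x_2)\Phi(x_1,x_2)dx_2$.

Write $x_1-y=x+(x_2-y)$, and do the same for the momenta. The Plancherel formula for the windows $e_0$, $x_2e_0$ and $\nabla e_0$ gives
$$\int\|\Phi_\Gamma;\Sigma_{\Gamma,L}(1)\|^2d\Gamma\lesssim\|\Phi;\Sigma_L\|^2.$$
Since $\langle\Phi,\psi\otimes h\rangle=\int\langle\Phi_\Gamma,\psi\rangle\langle e_\Gamma,h\rangle d\Gamma$, we obtain at time 1
$$\|\psi\otimes h;\Sigma_L'\|^2\lesssim\int\|\psi;\Sigma'_{\Gamma,L}(1)\|^2\,|\langle e_\Gamma,h\rangle|^2d\Gamma.$$
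Apply this to the values and to the increments of $U_0(1,t)f(t)$, and sum over a partition. This yields
$$\|(U_0(1,\cdot)f)\otimes h(1);V^2(\Sigma_L')\|\lesssim L^{d/2}. \tag{A.2}$$

**Step 2: smoothing.** Let $L_0=1\vee r$. Let $1=\sum\Pi_L$, $L=2^jL_0$, $j\ge0$, be an inhomogeneous dyadic decomposition in the momentum $-i\nabla_x$. We claim that every solution $\Psi$ of the two particle equation satisfies
$$\|1_r\Pi_L\Psi;L^q(I,L^2)\|\lesssim(r/L)^{1/q}\|\Psi(1);\Sigma_L'\|. \tag{A.3}$$
Normalize the last norm to 1. Let $\vartheta\in\mathcal S$ satisfy $\vartheta\ge1$ on the unit ball and have spectrum in a small ball, and put $\Phi=\vartheta(x/L)\Pi_L\Psi$. The operator $\Pi_L\vartheta(x/L)$ is bounded from $L^2$ to $\Sigma_L$, so $\|\Phi(t)\|\lesssim1$.

This proves (A.3) if $L=r$. If $L=1>r$, the Bernstein inequality in $x$ gives the better factor $r^{n/2}$.

Let $L>L_0$. After a finite angular splitting of $\Pi_L$, the spectrum of $\Phi$ in the direction of one relative coordinate $\lambda$ lies in an interval $[\beta_1,\beta_2]$ with $\beta_1\gtrsim L$. The function $\Phi$ solves the two particle equation with a source made of the terms
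$$[\vartheta(x/L),\Delta]\Pi_L\Psi\qquad\text{and}\qquad\vartheta(x/L)[\Pi_L,V]\Psi.$$
Both are bounded in $L^2$, because the adjoints of these operators are bounded from $L^2$ to $\Sigma_L$. In the first one, the factor $1/L$ from $\nabla\vartheta$ compensates the momentum $L$. In the second one, the kernel of $\Pi_L$ has width $1/L$, while $|\nabla_xV|\lesssim L\langle x/L\rangle$.

Let $\Phi(\lambda)\in\mathcal H=L^2(I\times\mathbb R^{2n-1})$ be the restriction of $\Phi$ to the hyperplane where that coordinate equals $\lambda$. It is a smooth bounded function of $\lambda$. The balance of mass in the half space bounded by the hyperplane gives
$$\mathrm{Re}\,\langle\Phi(\lambda),-i\partial_\lambda\Phi(\lambda)\rangle_{\mathcal H}\le C.$$
Let $m=\sup_\lambda\|\Phi(\lambda)\|_{\mathcal H}$. The Bernstein inequality for functions of exponential type gives
$$\Big\|\Big(-i\partial_\lambda-\frac{\beta_1+\beta_2}2\Big)\Phi(\lambda)\Big\|_{\mathcal H}\le\frac{\beta_2-\beta_1}2\,m.$$
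The two inequalities imply $\beta_1m^2\le C$. Integrating over $|\lambda|\lesssim r$ gives $\|1_r\Phi;L^2(I,L^2)\|^2\lesssim r/L$. Interpolation with the $L^\infty(I,L^2)$ bound proves (A.3).

**Step 3: summation.** By (A.2), (A.3) and transference, the left side of (A.1) is at most
$$C\sum_{L\ge L_0}(r/L)^{1/q}L^{d/2}\lesssim r^{d/2},$$
since $d/2<1/q$. ∎
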